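\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\ha}{\widehat h}
\newcommand{\hns}[1]{\widehat h^{#1}_{\mathrm{NS}}}
\newcommand{\db}{\bar\partial}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\newtheorem*{claimA}{Claim A}
\newtheorem*{claimB}{Claim B}
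\newtheorem*{claimC}{Claim C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotic Cohomological Functions on Non-Algebraic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the growth of the cohomology of line bundles on compact
complex manifolds that need not be algebraic. We prove that K\"uronya's
continuity theorem holds on every compact K\"ahler threefold and on large
classes of K\"ahler manifolds of any dimension. We also show that it fails for
compact complex manifolds in general, from dimension three on.

For a line bundle $L$ on a compact complex manifold $X$ of dimension $n$, put
\[
\ha^i(X,L)=\limsup_{m\to\infty}\frac{h^i(X,L^m)}{m^n/n!}\ .
\]
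K\"uronya \cite{Kur} introduced these functions as higher analogues of the
volume. For projective $X$ he showed that they depend only on the numerical
class of $L$, are homogeneous of degree $n$, and extend to locally Lipschitz
functions on the real N\'eron--Severi space. (See \cite{Li} for proper
schemes.) His proof cuts $X$ by very ample divisors.

Demailly \cite{Dem10} took up the subject for arbitrary compact complex
manifolds. Let $N^1(X)_\RR$ be the span of the Chern classes of line bundles in
the Bott--Chern group $H^{1,1}_{BC}(X,\RR)$. Fix a norm on it, and write
$\norm L=\norm{c_1(L)}$. For $\xi\in N^1(X)_\RR$, Demailly defined
\[
\hns i(X,\xi)=\limsup_{m\to\infty,\ c_1(M)/m\to\xi}\frac{h^i(X,M)}{m^n/n!}\ ,
\]
where $M$ runs over all line bundles. This function is upper semicontinuous by
construction. It is locally Lipschitz and agrees with $\ha^i$ if $X$ is
projective or $i=0$, and on any $X$ it is locally Lipschitz in the directions
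spanned by divisors \cite[1.7, 1.8]{Dem10}.

A non-algebraic manifold may have no divisors at all, and in the remaining
directions the problem was left open. The holomorphic Morse inequalities
\cite{Dem85} do not decide it, because they count the small eigenvalues of the
Kodaira Laplacian without telling which of them are zero. Even the effect of a
topologically trivial twist is not visible in this way. Our first result
settles this point in the K\"ahler case.

\begin{introthm}[Invariance]\label{thm1}
Let $X$ be a compact K\"ahler manifold of dimension $n$. There is a constant
$C$ such that
\[
|h^i(X,L\otimes P)-h^i(X,L)|\leq C(1+\norm L)^{n-1}
\]
for all $i$, all line bundles $L$ and all $P\in\Pic^0(X)$. In particular,
$\ha^i(X,L)$ depends only on $c_1(L)\in H^2(X,\ZZ)$.
\end{introthm}

Call a K\"ahler form \emph{spherically rational} if, outside some proper closed
analytic subset, all its periods over $2$-spheres are rational. This is much
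weaker than Kodaira's condition that all periods be rational.

\begin{introthm}[Continuity]\label{thm2}
Let $X$ be a compact K\"ahler manifold of dimension $n$. Assume that $n\leq3$,
or that some modification of $X$ carries a spherically rational K\"ahler form.
Then $\ha^i(X,L)=\hns i(X,c_1(L))$ for all $i$ and $L$. Thus $\ha^i$ is a
numerical invariant and is homogeneous of degree $n$. Moreover, there is a
constant $C$ such that
\[
|\hns i(X,\xi)-\hns i(X,\eta)|\leq C(\norm\xi+\norm\eta)^{n-1}\norm{\xi-\eta}
\]
for all $\xi,\eta\in N^1(X)_\RR$.
\end{introthm}

The second hypothesis holds for all K\"ahler manifolds of maximal Albanese
dimension, for all K\"ahler torus fibrations over projective varieties, and for
all K\"ahler manifolds of algebraic dimension at least $n-1$. It also covers
Voisin's blow-ups of tori \cite{Voi}, which do not even have the homotopy type
of a projective manifold.

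\begin{introthm}[Discontinuity]\label{thm3}
For every $n\geq3$ and every $0<i<n$ there is a compact complex manifold of
dimension $n$ on which $\hns i$ is discontinuous.
\end{introthm}

The range of $(n,i)$ is the largest possible, by Demailly's result for $i=0$,
Serre duality, and Riemann--Roch on surfaces. The basic example is explicit.
On the twistor space of a flat four-torus, blown up along one twistor line,
there are line bundles $L$ and $Q$ with
\[
\ha^1(X,L)=1,\qquad \frac{\ha^1(X,L^m\otimes Q)}{m^3}=O(m^{-2}).
\]
So in dimension three, the first in which there is a question, continuity
always holds for K\"ahler manifolds and can fail otherwise. We do not prove
continuity for every K\"ahler manifold of dimension at least four. For instance,
a product with a K3 surface containing no curves has no spherically rational
K\"ahler form. Nor do we discuss whether the upper limits are limits.

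For Theorem \ref{thm1} we construct a quasi-plurisubharmonic function on
$\Pic^0(X)$, a truncated log-determinant of $\db$, whose Lelong numbers bound
the jumps of cohomology. For Theorem \ref{thm2} we replace the missing ample
line bundle by a positive bundle of modules over a finite von Neumann algebra.
A random section of it takes the place of a very ample divisor.

Several ingredients have classical sources. Von Neumann dimensions in index
theory go back to Atiyah \cite{Ati}, and line bundles on the universal cover
with a projective action of the fundamental group were used by Gromov
\cite{Gro}. Morse inequalities on coverings are due to Todor, Chiose and
Marinescu \cite{TCM}. We also use Deligne's canonical extension \cite{Del}, and
sums of peak sections as in \cite{Don}. Theorem \ref{thm3} rests on the
Penrose transform and on the normality of the Pad\'e table of $e^t$. The recent
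work \cite{LMMQ} on transcendental Morse inequalities treats a related problem,
but concerns volumes and Morse integrals rather than higher cohomology.

Section 2 reduces Theorem \ref{thm2} to one estimate. Section 3 gives examples
and proves Theorem \ref{thm3}. Section 4 contains the cohomological estimates,
and Section 5 the proofs of Theorems \ref{thm1} and \ref{thm2}. Two technical
lemmas are deferred to Section 6.

\section{Basic properties}

Manifolds are connected, $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\db$, and $a(X)$
is the algebraic dimension. The letters $C,c$ denote positive constants that
depend only on data fixed in advance. On a K\"ahler manifold each line bundle
$L$ is given a metric with harmonic curvature. Each derivative of this
curvature is then $O(\norm L)$.

We use the following facts from \cite[1.6, 1.8, 1.11, 1.12]{Dem10}.

\begin{theorem}[Demailly]\label{dem}
Let $X$ be a compact complex manifold of dimension $n$.
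\begin{enumerate}
\item The function $\hns i$ is homogeneous of degree $n$, and
$\hns i(X,\xi)\leq\int_X|\theta^n|$ for every smooth form $\theta$ in the class
$\xi$.
\item For every divisor $D$ there is a constant $C_D$ such that
\[
|h^i(X,L(D))-h^i(X,L)|\leq C_D(1+\norm L)^{n-1}
\]
for all line bundles $L$.
\end{enumerate}
\end{theorem}

\begin{definition}
We say that $X$ satisfies the \emph{basic estimate} if there is a constant $C$
such that
\begin{equation}\label{E}
|h^i(X,L\otimes Q)-h^i(X,L)|\leq C\bigl(k^{n-1}\norm Q+k^{n-1/4}\bigr)
\end{equation}
for all $i$ and all line bundles $L,Q$, where $k=1+\norm L+\norm Q$.
\end{definition}

\begin{proposition}\label{formal}
If $X$ satisfies the basic estimate, then the conclusions of Theorem \ref{thm2}
hold on $X$.
\end{proposition}

\begin{proof}
Suppose that $m_\nu\to\infty$, $c_1(L_\nu)/m_\nu\to\xi$ and
$c_1(M_\nu)/m_\nu\to\eta$. Then \eqref{E} gives
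\[
\limsup_\nu\frac{|h^i(X,L_\nu)-h^i(X,M_\nu)|}{m_\nu^n/n!}
\leq C(\norm\xi+\norm\eta)^{n-1}\norm{\xi-\eta}.
\]
Choose $(m_\nu,L_\nu)$ so that it computes $\hns i(X,\xi)$. If $\xi=c_1(L)$,
taking $M_\nu=L^{m_\nu}$ shows $\hns i(X,\xi)\leq\ha^i(X,L)$. The opposite
inequality is trivial. For an arbitrary $\eta=\sum t_lc_1(Q_l)$, take
$M_\nu=\bigotimes Q_l^{\lfloor m_\nu t_l\rfloor}$. This bounds
$\hns i(X,\xi)-\hns i(X,\eta)$, and we conclude by symmetry.
\end{proof}

\begin{remark}\label{modif}
Pull-back by a modification $X'\to X$ of compact complex manifolds preserves
the cohomology of line bundles. Hence the basic estimate for $X'$ implies the
basic estimate for $X$.
\end{remark}

A K\"ahler form $\omega$ on $X$ is \emph{spherically rational off} a proper
closed analytic subset $Z$ if $\int_{S^2}f^*\omega\in\QQ$ for every smooth map
$f:S^2\to X\setminus Z$.

\begin{lemma}\label{criteria}
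A compact K\"ahler manifold $X$ has a spherically rational K\"ahler form in
each of the following cases.
\begin{enumerate}
\item There is a projective morphism $f:X\to Y$ to a compact manifold with a
K\"ahler form $\omega_Y$ that is spherically rational off $Z$, and
$f(X)\not\subset Z$.
\item There is a dominant, generically finite meromorphic map
$Y\dashrightarrow X$, where the compact manifold $Y$ has a non-empty Zariski
open subset $U_Y$ with $\pi_2(U_Y)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $H$ is $f$-ample and $m\gg0$, the class $mf^*[\omega_Y]+c_1(H)$ is
K\"ahler. It is spherically rational off $f^{-1}(Z)$.

(2) Resolve the map by $p:Y'\to Y$ and $\phi:Y'\to X$. Choose a non-empty
Zariski open set $U\subset X$ over which $\phi$ is a covering, and such that
$p$ embeds $\phi^{-1}(U)$ in $U_Y$. For any K\"ahler form $\omega$, the class
$p_*\phi^*[\omega]\in H^2(Y,\RR)$ restricts to $\phi^*[\omega]$ on
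$\phi^{-1}(U)$. A sphere in $U$ lifts to $\phi^{-1}(U)$ and then contracts in
$U_Y$, so its period is zero.
\end{proof}

\section{Examples}

\subsection{K\"ahler manifolds}

\begin{example}
A complex torus has $\pi_2=0$. Suppose that the Albanese map of a compact
K\"ahler manifold $X$ is generically finite onto its image. By Hironaka's Chow
lemma, some modification of $X$ is projective over the Albanese torus. So it
has a spherically rational K\"ahler form by Lemma \ref{criteria}(1).
\end{example}

\begin{example}\label{torusfib}
Let $Y\to B$ be a holomorphic map from a compact manifold onto a projective
variety, whose general fibre is a complex torus. Over a suitable Zariski open
set $B^\circ$ it is a differentiable fibre bundle, and we may take $B^\circ$
aspherical \cite[Exp.~XI]{SGA}. The preimage of $B^\circ$ then has $\pi_2=0$.
Hence every compact K\"ahler manifold bimeromorphic to $Y$, or to a finite
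quotient of $Y$, has a spherically rational K\"ahler form. This applies whenever
$a(X)\geq\dim X-1$, since the general fibre of the algebraic reduction is then
a point or an elliptic curve \cite[Theorem 12.4]{Ueno}.
\end{example}

\subsection{A blown-up twistor space}

Let $N$ be the total space of $\OO_{\PP^1}(1)^{\oplus2}$. It is covered by two
copies $U_0,U_1$ of $\CC^3$, with coordinates $(\zeta,w)$ and
$(\zeta',w')=(1/\zeta,w/\zeta)$, where $w=(w_1,w_2)$. To
$\lambda=(a,b)\in\CC^2$ attach the section
\[
\lambda(\zeta)=(a-\bar b\zeta,\ b+\bar a\zeta).
\]
Since $|\lambda(\zeta)|^2=(1+|\zeta|^2)|\lambda|^2$, the group
$\Lambda=\ZZ[\sqrt{-1}]^2$ gives a lattice in every fibre. The quotient
$Y=N/\Lambda$ is Blanchard's threefold \cite{Bla}. Let $\pi:Y\to\PP^1$ be the
projection, $H=\pi^*\OO(1)$, and let $\ell$ be the zero section, with ideal
sheaf $I$.

Put $u=w_1w_2/\zeta$. Then
$u(\zeta,w+\lambda(\zeta))-u(\zeta,w)=p_\lambda+p'_\lambda$, where
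\begin{align*}
p_\lambda&=\bar aw_1-\bar bw_2-\bar a\bar b\zeta+\tfrac12(|a|^2-|b|^2)\in\OO(U_0),\\
p'_\lambda&=aw_2'+bw_1'+ab\zeta'+\tfrac12(|a|^2-|b|^2)\in\OO(U_1).
\end{align*}
For $\mu=(c,d)$ one computes
\[
p_{\lambda+\mu}(w)-p_\lambda(w+\mu(\zeta))-p_\mu(w)
=-\sqrt{-1}\,\mathrm{Im}(\bar ac-\bar bd),
\]
and the opposite value for $p'$. So $e^{2\pi p_\lambda}$ and
$e^{-2\pi p'_\lambda}$ are factors of automorphy for $\Lambda$. They descend
the line bundle on $N$ with transition function $e^{2\pi u}$ to a line bundle
$Q$ on $Y$. The bundle $Q$ is trivial on $\ell$. On the fibre $\zeta=0$ its
Appell--Humbert form is $2(|w_1|^2-|w_2|^2)$, so its real Chern class is
non-zero there.

\begin{lemma}\label{normalform}
Let $M$ be a line bundle on $Y$ of degree $d$ on $\ell$. Its pull-back to $N$
has a transition function $\zeta^de^{q(w)/\zeta}$ with $q$ a quadratic form. If
the real Chern class of $M$ is non-zero on a fibre of $\pi$, then $q\neq0$.
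\end{lemma}

\begin{proof}
The pull-back is trivial on $U_0$ and $U_1$, so it has a transition function
$\zeta^de^\alpha$ with $\alpha\in\OO(\CC^*\times\CC^2)$. For $r,s\in\{1,2\}$
consider the Penrose transform
\[
\phi_{rs}(\lambda)=\oint_{|\zeta|=1}
(\partial_{w_r}\partial_{w_s}\alpha)(\zeta,\lambda(\zeta))\,d\zeta\ .
\]
This integral vanishes for elements of $\OO(U_0)+\OO(U_1)$. The pull-back of
$M$ is $\Lambda$-invariant, so $\phi_{rs}$ is $\Lambda$-periodic. Under the
integral sign, $\partial_a,\partial_{\bar a},\partial_b,\partial_{\bar b}$ act
as $\partial_{w_1},\zeta\partial_{w_2},\partial_{w_2},-\zeta\partial_{w_1}$.
Therefore $\phi_{rs}$ is harmonic, and hence constant.

The vanishing of its derivatives at $0$ says that $\alpha$ contains no monomial
$\zeta^{-c}w^e$ with $|e|\geq3$ and $0<c<|e|$. The monomials with $c\leq0$ are
holomorphic on $U_0$, and those with $c\geq|e|$ on $U_1$. Removing them leaves
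$q(w)/\zeta$.

If $q=0$, then $M\otimes H^{-d}$ becomes trivial on $N$. Holomorphic functions
on $N$ are constant, so $M\otimes H^{-d}$ is defined by a character of
$\Lambda$, and its real Chern class is zero.
\end{proof}

\begin{lemma}\label{pade}
Keep this notation, and let $d\geq0$ and $r\geq2d+4$. Then
$h^0(M\otimes\OO_Y/I^r)$ equals $\binom{d+3}3$ if $q=0$, and $0$ if $q\neq0$.
\end{lemma}

\begin{proof}
A section is a pair $F\in\OO(U_0)/(w)^r$, $F'\in\OO(U_1)/(w')^r$ with
$F=\zeta^de^{q/\zeta}F'$. If $q=0$, a basis is given by the monomials
$\zeta^cw^e$ with $c\geq0$ and $c+|e|\leq d$.

Let $q\neq0$, and put $t=q/\zeta$. Choose a homogeneous basis of $\CC[w]$ as a
free $\CC[q]$-module. Expand $F$ and $\zeta^dF'$ in the elements
$\zeta^pv(w)t^j$, where $p\in\ZZ$, $v$ is a basis element of degree $e$, and
$e+2j<r$. Such an element can occur in $F$ only if $j\leq p$, and in
$\zeta^dF'$ only if $j\leq p':=d-p-e$. Multiplication by $e^t$ does not change
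$(p,v)$. The equation therefore splits into congruences
\[
f(t)\equiv e^tg(t)\pmod{t^J},\qquad \deg f\leq p,\quad\deg g\leq p',\quad
J=\lceil(r-e)/2\rceil .
\]
If $p<0$ or $p'<0$, then $f\equiv g\equiv0$. Otherwise
$J\geq d-e+2=p+p'+2$. The function $f-e^tg$ is annihilated by
$\partial_t^{p+1}(\partial_t-1)^{p'+1}$, an operator of order $p+p'+2$, and it
vanishes at $0$ to at least that order. So it is zero, and $f=g=0$.
\end{proof}

\begin{theorem}\label{discont}
Let $\sigma:X\to Y$ be the blow-up of $\ell$, with exceptional divisor $E$. Put
$L=\sigma^*H(-3E)$ and $\xi_t=c_1(L)+t\,c_1(\sigma^*Q)$. Then
\[
\ha^1(X,L)=\hns1(X,\xi_0)=1,\qquad
\hns1(X,\xi_t)\leq Ct^2\quad\text{for }0<|t|\leq1 .
\]
\end{theorem}

\begin{proof}
Every line bundle on $X$ has the form $\sigma^*M(-rE)$. Consider a sequence of
these whose classes, divided by $m\to\infty$, tend to $\xi_t$. Restricting to a
fibre of $E\to\ell$ gives $r/m\to3$. Pushing forward gives
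$c_1(M)/m\to c_1(H)+tc_1(Q)$, and so $d/m\to1$. Thus Lemma \ref{pade}
eventually applies.

We have $H^1(X,\sigma^*M(-rE))=H^1(Y,M\otimes I^r)$. The long exact sequence of
$I^r\subset\OO_Y$ then gives
\[
|h^1(X,\sigma^*M(-rE))-h^0(M\otimes\OO_Y/I^r)|\leq h^0(Y,M)+h^1(Y,M).
\]
The class $c_1(H)+tc_1(Q)$ contains a form
$\theta_t=\pi^*\omega_{\PP^1}+t\theta_Q$, and $\theta_t^3=O(t^2)$. By Theorem
\ref{dem}(1), the right-hand side is at most $(Ct^2+o(1))m^3$.

If $t\neq0$, then eventually $q\neq0$ by Lemma \ref{normalform}, so
$h^0(M\otimes\OO_Y/I^r)=0$. If $t=0$, this dimension is at most
$\binom{d+3}3\sim m^3/6$, with equality for the sequence $L^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
On $X\times(\PP^1)^{n-3}$ add to $\xi_t$ a class of degree $-1$ on $s$ of the
new factors and of degree $1$ on the others. By the K\"unneth formula,
$\hns{1+s}$ of this class is $\frac{n!}6\hns1(X,\xi_t)$. This gives all
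$1\leq i\leq n-2$. Serre duality gives $\hns{n-1}(-\xi)=\hns1(\xi)$, which
covers $i=n-1$.
\end{proof}

\begin{remark}
Theorem \ref{thm1} also needs the K\"ahler hypothesis. Replace $Y$ by its base
change under $\zeta\mapsto\zeta^2$, so that $w'=w/\zeta^2$. Translation by
$\lambda$ changes $t=sw_1/\zeta$ by $sa/\zeta-s\bar b\zeta$. Hence $e^t$ defines
a family of line bundles $P_s\in\Pic^0(Y)$ with $P_s^m=P_{ms}$. For $s\neq0$
the proof of Lemma \ref{pade} applies with $v=w_2^e$, $p'=d-p-2e$ and $J=r-e$.
For $s=0$ one counts the monomials $\zeta^cw^e$ with $c+2|e|\leq d$. The
argument above then gives $\ha^1(X,L)=1/4$ and
$\ha^1(X,L\otimes\sigma^*P_{1/m})=O(m^{-2})$.
\end{remark}

\section{Cohomological estimates}

In this section $(X,\omega)$ is a compact K\"ahler manifold of dimension $n$.

Let $\cN$ be a von Neumann algebra with a faithful normal tracial state, let
$\cH=L^2(\cN)$, and let $\cN'$ be the commutant of $\cN$ on $\cH$. Hilbert
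$\cN$-modules have a dimension $\dim_\cN$, with $\dim_\cN\cH=1$. It is monotone
and additive, and it is continuous along decreasing sequences of submodules of
finite dimension. For a bounded $\cN$-linear map $\Phi$ defined on $V$ one has
\[
\dim_\cN V=\dim_\cN\ker\Phi+\dim_\cN\overline{\im\Phi}.
\]
We need nothing more; see \cite{Luck}.

An \emph{$\cN$-line bundle} is a bundle with fibre $\cH$ whose transition
functions are holomorphic maps to the invertible elements of $\cN'$. A metric
on it is given locally by a smooth map to the positive invertible elements of
$\cN'$. The Chern connection and the Bochner formulas are as in finite rank.
The operator $D=\db+\db^*$ is self-adjoint on the first Sobolev space. If the
curvature has operator norm at most $k\geq1$, then
\begin{equation}\label{bochner}
\norm{\nabla v}^2\leq2\norm{Dv}^2+Ck\norm v^2 .
\end{equation}
We write $\Box=D^2$, and $h^i_\cN(\cE)$ for the $\cN$-dimension of the space of
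harmonic $(0,i)$-forms with values in $\cE$. By \eqref{bochner} and Lemma
\ref{count} with $B=X$,
\begin{equation}\label{weyl}
\text{the spectral subspace of $\Box$ for $[0,2k]$ has $\cN$-dimension at most
$Ck^n$.}
\end{equation}
These statements include ordinary line bundles, as the case $\cN=\CC$. No
constant below depends on $\cN$.

The first estimate replaces the restriction sequence of a divisor. By a
\emph{section} of an $\cN$-line bundle $\cE$ we mean a holomorphic $\cN$-linear
map $s:X\times\cH\to\cE$. Put $\kappa_s(x)=\norm{s(x)^{-1}}^{-1}$, and
$\kappa_s(x)=0$ if $s(x)$ is not invertible. This is the distance from $s(x)$
to the non-invertible operators. Hence $\kappa_s$ is Lipschitz with constant
$\sup|\nabla s|$.

\begin{proposition}\label{cone}
Let $L$ be a Hermitian line bundle and $\cE$ a Hermitian $\cN$-line bundle,
both with curvature of norm at most $k\geq1$. Let $s$ be a section of $\cE$
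with $|\nabla s|\leq b$, where $b>0$. Then
\[
|h^i_\cN(L\otimes\cE)-h^i(X,L)|\leq Ck^n\vol\{\kappa_s\leq Cbk^{-1/2}\},
\]
where $C$ depends only on $(X,\omega)$.
\end{proposition}

\begin{proof}
Multiplying $s$ by a constant, we may assume $b=k$. Consider the mapping cone
of $s$. Its term of degree $i$ is
$\Omega^{0,i}(L\otimes\cH)\oplus\Omega^{0,i-1}(L\otimes\cE)$, and
\[
\delta(u,v)=(\db u,\ su-\db v),\qquad \delta^*(u,v)=(\db^*u+s^*v,\ -\db^*v).
\]
Let $V$ be the $L^2$ kernel of $\delta+\delta^*$. Write
$\delta+\delta^*=D'+S$, where $D'(u,v)=(Du,-Dv)$ and $S(u,v)=(s^*v,su)$. The
anticommutator $D'S+SD'$ is Clifford multiplication by $\nabla s$ and
$\nabla s^*$, so its norm is at most $Ck$. For $w\in V$, expand
$\norm{(D'+S)w}^2=0$ and use \eqref{bochner}. This gives
\[
\norm{\nabla w}^2+\int_X\kappa_s^2|w|^2\leq K\norm w^2,\qquad K=Ck .
\]
So at least half of the mass of $w$ lies in $B=\{\kappa_s^2\leq2K\}$. The
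$K^{-1/2}$-neighbourhood of $B$ is contained in $\{\kappa_s\leq Ck^{1/2}\}$.
Lemma \ref{count} therefore yields
\[
\dim_\cN V\leq Ck^n\vol\{\kappa_s\leq Ck^{1/2}\}.
\]

The rest is a direct form of the weakly exact sequence of \cite{CG}. Let
$V_1,V_2$ be the spaces of harmonic $(0,i)$-forms with values in $L\otimes\cH$
and $L\otimes\cE$. Let $\Phi:V_1\to V_2$ be $s$ followed by orthogonal
projection. Since $\dim_\cN V_1=h^i(X,L)$, it suffices to bound the dimensions
of $\ker\Phi$ and $\ker\Phi^*$ by $\dim_\cN V$.

Let $\Pi_t$ be the spectral projection of $\Box$ on $L\otimes\cE$ for $(0,t]$.
By \eqref{weyl}, the dimension of its image tends to $0$ with $t$. Suppose that
$u\in\ker\Phi$ and $\Pi_tsu=0$. Then $v=\db^*\Box^{-1}su$ depends boundedly on
$u$, and $\delta(u,v)=0$. If the projection of $(u,v)$ to $V$ vanishes, then
$(u,v)\in\overline{\im\delta}$. In that case the harmonic form $u$ lies in
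$\overline{\im\db}$, so $u=0$. Hence
$\dim_\cN\ker\Phi\leq\dim_\cN V+\dim_\cN\im\Pi_t$, and we let $t\to0$.

Finally let $v\in\ker\Phi^*$. Then $s^*v$ is $\db^*$-closed and orthogonal to
$V_1$. On $L\otimes\cH$ the Green operator is bounded, and
$u=-\db\Box^{-1}s^*v$ satisfies $\delta^*(u,v)=0$. If the projection of $(u,v)$
to $V$ vanishes, then $v\in\overline{\im\db^*}$, so $v=0$. Hence
$\dim_\cN\ker\Phi^*\leq\dim_\cN V$.
\end{proof}

Cover $X$ by finitely many coordinate polydiscs $W$ with potentials
$\omega=dd^c\varphi_W$. We assume that the coordinates and the potentials
extend to slightly larger polydiscs.

\begin{definition}
A \emph{von Neumann polarization} of $(X,\omega)$ is a sequence of Hermitian
$\cN_j$-line bundles $\cA_j$, $j\geq1$, with the following property for some
such cover. Over each $W$ the bundle $\cA_j$ has a holomorphic trivialization
in which the metric is $e^{-j\varphi_W}G_{W,j}$. The operators $G_{W,j}$, their
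inverses, and their derivatives of order at most two are bounded independently
of $j$.
\end{definition}

In particular, $\cA_j$ has Chern form $j\omega\cdot\mathrm{Id}+O(1)$.

\begin{proposition}\label{sections}
Given a von Neumann polarization, there is a constant $C$ with the following
property. For every line bundle $Q$, every $j\geq C(1+\norm Q)$ and every
$\varepsilon\geq1/j$, the bundle $\cA_j\otimes Q$ has a section $s$ with
\[
|\nabla s|\leq Cj^{1/2},\qquad
\vol\{\kappa_s\leq\varepsilon\}\leq C(\varepsilon^2+j^{-1/3}).
\]
\end{proposition}

\begin{proof}
Choose local potentials for the harmonic $(1,1)$-forms, depending linearly on
the form, and trivialize $Q$ accordingly. We get trivializations $e_W$ of
$\cE=\cA_j\otimes Q$ in which the metric is $e^{-\Phi_W}G_{W,j}$. Here
$\norm{\Phi_W}_{C^3}\leq Cj$ and $dd^c\Phi_W\geq j\omega/2$.

Choose smoothly bounded open sets $W^0\Subset W$ that still cover $X$, and order
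them. Let $X_W$ be $W^0$ minus the earlier sets. Let $T$ be a maximal
$j^{-1/2}$-separated subset of $X$. For $y\in T\cap X_W$ write
\[
\Phi_W(z)=2\,\mathrm{Re}\,P_y(z)
+\sum\partial_a\db_b\Phi_W(y)\,(z-y)_a\overline{(z-y)_b}+O(j|z-y|^3)
\]
with $P_y$ a holomorphic polynomial. Put
$\sigma_y=\beta(j^{1/3}|z-y|)\,e^{P_y}e_W$, where $\beta$ is a smooth
non-increasing function equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$. The cubic error is bounded on the support of $\sigma_y$.
Therefore
\[
|\sigma_y(x)|+j^{-1/2}|\nabla\sigma_y(x)|\leq Ce^{-cj\,d(x,y)^2},
\]
and $|e^{P_y}|e^{-\Phi_W/2}\geq c$ within distance $j^{-1/2}$ of $y$.

For any complex numbers $g_y$ with $|g_y|\leq1$, the sum
$s_0=\sum g_y\sigma_y$ satisfies $|\nabla s_0|\leq Cj^{1/2}$. Moreover,
$\db s_0$ and its first derivatives are $O(e^{-cj^{1/3}})$. By the
Bochner--Kodaira--Nakano inequality, $\Box\geq1$ on $\cE$-valued $(0,1)$-forms.
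So
\[
s=s_0-\db^*\Box^{-1}\db s_0
\]
is holomorphic and $\cN$-linear, where the formula is applied to each vector of
$\cH$. On unit vectors, $s-s_0$ is $O(e^{-cj^{1/3}})$ in $L^2$. Apply the
interior estimates for $\db$ on balls of radius $j^{-1/2}$, in frames of the
form $e^{P_x}e_W$. They lose only powers of $j$. Hence
$|s-s_0|+|\nabla(s-s_0)|\leq1/j$ for large $j$, which proves the first bound.

The points within distance $Cj^{-1/3}$ of $\bigcup\partial W^0$ form a set of
volume $O(j^{-1/3})$. Let $x\in X_W$ lie outside this set. Then only points
$y\in X_W$ contribute to $s_0(x)$, so $s_0(x)$ is a scalar multiple of $e_W$.
Consequently
\[
\kappa_s(x)\geq c\Bigl|\sum g_yc_y(x)\Bigr|-1/j
\]
for certain scalars $c_y(x)$, at least one of which has modulus at least $c$.
Take the $g_y$ independent and uniformly distributed in the unit disc. Then
$\kappa_s(x)\leq\varepsilon$ has probability at most $C\varepsilon^2$. By
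Fubini's theorem, some choice of the $g_y$ gives the second bound.
\end{proof}

\begin{corollary}\label{polarized}
A compact K\"ahler manifold with a von Neumann polarization satisfies the basic
estimate.
\end{corollary}

\begin{proof}
Let $k=1+\norm L+\norm Q$ and $j=\lceil C(\norm Q+k^{3/4})\rceil$. The
curvatures of $L$, $Q$ and $\cA_j$ are $O(k)$. Let $\varepsilon$ be a large
constant times $(j/k)^{1/2}$. Proposition \ref{sections} gives a section of
$\cA_j\otimes Q$ and a section of $\cA_j$. Apply Proposition \ref{cone} to the
pairs $(L,\cA_j\otimes Q)$ and $(L\otimes Q,\cA_j)$. It shows that both
$h^i(X,L)$ and $h^i(X,L\otimes Q)$ are within
\[
Ck^n(j/k+j^{-1/3})\leq C\bigl(k^{n-1}\norm Q+k^{n-1/4}\bigr)
\]
of $h^i_{\cN_j}(L\otimes Q\otimes\cA_j)$.
\end{proof}

\section{Continuity of asymptotic cohomological functions}

By Proposition \ref{formal}, Theorem \ref{thm2} follows from the next
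statement.

\begin{theorem}\label{main}
Let $X$ be a compact K\"ahler manifold. If $\dim X\leq3$, or if a modification
of $X$ carries a spherically rational K\"ahler form, then $X$ satisfies the
basic estimate.
\end{theorem}

We deduce it from three claims, proved in the subsections below.

\begin{claimA}[Topologically trivial twists]
Theorem \ref{thm1} holds.
\end{claimA}

\begin{claimB}[Existence of polarizations]
Let $(X,\omega)$ be a compact K\"ahler manifold and $Z$ a simple normal
crossing divisor, possibly empty. If $\omega$ has integral periods on all
spheres in $X\setminus Z$, then $(X,\omega)$ has a von Neumann polarization.
\end{claimB}

\begin{claimC}[Threefolds over a surface without curves]
Let $X$ be a compact K\"ahler threefold. Let $g:X\to S$ be a locally projective
morphism with connected fibres onto a normal compact surface that contains no
curves. Assume that the general fibre $F$ is $\PP^1$, or that some divisor on
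$X$ has positive degree on $F$. Then $X$ satisfies the basic estimate.
\end{claimC}

\begin{proof}[Proof of Theorem \ref{main}]
By Remark \ref{modif} we may replace $X$ by a modification. Suppose first that
$X$ has a K\"ahler form that is spherically rational off $Z$. By resolution of
singularities and Lemma \ref{criteria}(1), we may assume that $Z$ is a simple
normal crossing divisor. The periods of the form lie in a finitely generated
group, so a multiple of it has integral periods on spheres in $X\setminus Z$.
Claim B and Corollary \ref{polarized} now apply.

By Example \ref{torusfib}, this settles all cases with $a(X)\geq\dim X-1$. On a
surface with $a(X)=0$, every line bundle has $h^0,h^2\leq1$, and \eqref{E}
follows from Riemann--Roch.

There remain the threefolds with $a(X)\leq1$. We use Fujiki's classification
\cite{Fuj}, completed by the minimal model program, in the form of
\cite[Propositions 1.11 and 1.14]{Lin}. It says that $X$ is bimeromorphic to
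one of the following:
\begin{enumerate}
\item a finite quotient of a torus, or a manifold fibred over a curve with
general fibre a torus;
\item a K\"ahler manifold fibred over a smooth compact K\"ahler surface $S$
with $a(S)\leq1$, with general fibre $\PP^1$;
\item $(S\times B)/G$, where $S$ is a torus or a K3 surface with $a(S)=0$, $B$
is a smooth projective curve, and the finite group $G$ acts diagonally.
\end{enumerate}
Case (1) is covered by Example \ref{torusfib}.

A compact K\"ahler surface $S$ with $a(S)=0$ is a blow-up of a torus or of a K3
surface. It contains finitely many curves, and their intersection matrix is
negative definite. So they are contracted by a locally projective morphism
$S\to\bar S$ onto a normal surface without curves.

In case (2), the relative anticanonical map and Hironaka's Chow lemma allow us
to assume that $X$ is projective over $S$. If $a(S)=1$, then $X$ has a
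spherically rational K\"ahler form by Example \ref{torusfib} and Lemma
\ref{criteria}(1). If $a(S)=0$, we apply Claim C to $X\to\bar S$.

In case (3) we may assume that $X$ is projective over the K\"ahler space
$(S\times B)/G$. We apply Claim C to $X\to\bar S/G$. A fibre of $X\to B/G$
provides the required divisor.
\end{proof}

\subsection{Invariance under topologically trivial twists}

\begin{proof}[Proof of Claim A]
Fix $L$ and put $k=C(1+\norm L)$. Write $\Pic^0(X)=\mathsf H/\Lambda$, where
$\mathsf H$ is the space of harmonic $(0,1)$-forms, and fix a flat K\"ahler form
$\omega_0$ on this torus. The twist $L\otimes P_a$ is the Hermitian bundle $L$
with the operator $\db_a=\db+a\wedge$. Since $a$ is closed, its curvature does
not depend on $a$. Changing $a$ by an element of $\Lambda$ conjugates $\db_a$
by a function $X\to S^1$. So the spectrum of the Laplacian $\Box_a$ is
$\Lambda$-periodic. By \eqref{weyl}, it has at most $Ck^n$ eigenvalues in
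$[0,2k]$.

Fix $q$, and put
\[
\chi_q(a)=\sum_{i\leq q}(-1)^{q-i}h^i(X,L\otimes P_a),\qquad
\chi_{\min}=\min_a\chi_q(a).
\]
Since $h^q=\chi_q+\chi_{q-1}$, it suffices to show that
$\chi_q-\chi_{\min}\leq Ck^{n-1}$.

Let $d$ denote $\db_a$ acting on $(0,q)$-forms. By the Hodge decomposition, any
function $g$ on $[0,\infty)$ with bounded support satisfies
\begin{equation}\label{susy}
\sum_{i\leq q}(-1)^{q-i}\Tr g\bigl(\Box_a|_{\Omega^{0,i}}\bigr)
=\chi_q(a)\,g(0)+\sum_xg(x),
\end{equation}
where $x$ runs over the non-zero eigenvalues of $d^*d$, with multiplicity. With
the cutoff $\beta$ from Proposition \ref{sections} and $\varepsilon>0$, take
\[
g(x)=g_\varepsilon(x)=-\int_x^\infty\frac{\beta(y/k)}{y+\varepsilon}\,dy\ .
\]
Then the left-hand side of \eqref{susy} is a smooth function $F_\varepsilon$ on
$\Pic^0(X)$. We claim that
\begin{equation}\label{qpsh}
dd^cF_\varepsilon\geq-Ck^{n-1}\omega_0,
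\end{equation}
with $C$ independent of $\varepsilon$ and $L$.

Restrict to a line $a+z\alpha$, and let $A=\alpha\wedge$. We have
$\partial_z\Box=A\db^*+\db^*A$, and $\db^*$ commutes with $\Box$. So the
alternating sum telescopes to
\[
\partial_zF_\varepsilon=\Tr\bigl(g'(d^*d)d^*A\bigr)
=\Tr\bigl(\psi(\mathsf D)\mathsf A\bigr),\qquad
\mathsf D=\begin{pmatrix}0&d^*\\ d&0\end{pmatrix},\quad
\mathsf A=\begin{pmatrix}0&0\\ A&0\end{pmatrix},
\]
where $\psi(s)=sg'(s^2)$ is smooth, odd and compactly supported. The operator
$\mathsf D$ has an eigenbasis, and $\partial_{\bar z}\mathsf D=\mathsf A^*$ is
bounded. By Fourier inversion and Duhamel's formula, $\psi(\mathsf D)$ is
differentiable in norm. Its $\bar z$-derivative is obtained by multiplying the
matrix entries of $\mathsf A^*$ by the divided differences
$\psi[s,t]=(\psi(s)-\psi(t))/(s-t)$. The rank of $\psi(\mathsf D)$ is locally
bounded, so we may differentiate under the trace.

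The non-zero eigenvalues of $\mathsf D$ come in pairs $\pm s$. The average of
$\psi[\pm s,\pm t]$ over the signs is $\phi[s^2,t^2]$, where
\[
\phi(x)=xg'(x)=\frac x{x+\varepsilon}\,\beta(x/k).
\]
Let $e_\mu$ and $f_\nu$ be orthonormal eigenbases of $d^*d$ and $dd^*$, with
eigenvalues $x_\mu$ and $y_\nu$. We obtain
\[
\partial_{\bar z}\partial_zF_\varepsilon
=\sum_{\mu,\nu}\phi[x_\mu,y_\nu]\,|\langle Ae_\mu,f_\nu\rangle|^2 .
\]
Since $x/(x+\varepsilon)$ is increasing, $\phi'\geq-C/k$. Also $\phi(0)=0$,
$\phi'(0)>0$, and $\phi=0$ on $[2k,\infty)$. So a term can be negative only if
$x_\mu$ or $y_\nu$ lies in $(0,2k)$. The sum of
$|\langle Ae_\mu,f_\nu\rangle|^2$ over these pairs is at most
$Ck^n\norm A^2$. This proves \eqref{qpsh}.

By \eqref{susy}, the functions
$F_\varepsilon-\chi_{\min}\,g_\varepsilon(0)$ decrease as
$\varepsilon\downarrow0$. Their limit $u$ is finite where
$\chi_q=\chi_{\min}$, and is $-\infty$ elsewhere. Hence
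$\Theta=Ck^{n-1}\omega_0+dd^cu$ is a closed positive current on $\Pic^0(X)$, of
mass $O(k^{n-1})$.

Fix $a_0$, and choose $\gamma>0$ below all non-zero eigenvalues of
$\Box_{a_0}$. For $a$ near $a_0$, the operator $\Box_a$ has exactly
$h^i(X,L\otimes P_{a_0})$ eigenvalues in $[0,\gamma]$ in degree $i$. By the
minimax principle, applied to the harmonic forms at $a_0$, these are
$O(|a-a_0|^2)$. Now apply \eqref{susy} to the indicator function of
$[0,\gamma]$. It shows that $d^*d$ has $\chi_q(a_0)-\chi_q(a)$ non-zero
eigenvalues in this interval. Since $g_0\leq0$ and $g_0(x)=\log x+O(1)$ as
$x\to0$, we get
\[
u(a)\leq(\chi_q(a_0)-\chi_{\min})\log|a-a_0|^2+O(1)\qquad(a\to a_0).
\]
Thus $\chi_q(a_0)-\chi_{\min}$ is at most the Lelong number of $\Theta$ at
$a_0$. On a fixed compact K\"ahler manifold, Lelong numbers are bounded by a
constant times the mass. So this number is $O(k^{n-1})$.
\end{proof}

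The exponent $n-1$ is optimal. To see this, pull back the powers of an ample
line bundle on $Y$ to the product of $Y$ with an elliptic curve.

\subsection{Existence of von Neumann polarizations}

\begin{proof}[Proof of Claim B]
Let $\widetilde U$ be the universal cover of $U=X\setminus Z$, with deck group
$\Gamma$. By the Hurewicz theorem, $\omega$ is integral on $\widetilde U$. So it
is the Chern form of a Hermitian line bundle $A$ with unitary connection on
$\widetilde U$, unique up to isomorphism. This bundle is holomorphic because
$\omega$ has type $(1,1)$. By uniqueness, each element of $\Gamma$ lifts to an
automorphism of $A$, and the lift is unique up to a constant in $S^1$.

Fix $j$. For $x\in U$, let $\cA_x$ be the Hilbert sum of the fibres of $A^j$
over the preimages of $x$. The lifts act on $\cA_x$ by the regular
representation of $\Gamma$, twisted by a $2$-cocycle that does not depend on
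$x$. Let $\cN=\cN_j$ be the corresponding twisted group von Neumann algebra.
Then $\cA_x\cong\cH$, and $\cA$ is a Hermitian $\cN$-line bundle on $U$ with
Chern form $j\omega\cdot\mathrm{Id}$. We extend it across $Z$ by Deligne's
construction.

Choose the polydiscs $W$ so that $Z\cap W=\{z_1\cdots z_l=0\}$. After
multiplying its metric by $e^{j\varphi_W}$, the bundle $\cA$ is flat and unitary
on $W\setminus Z$. Let $e$ be a multivalued flat unitary $\cN$-linear frame. Its
monodromies are commuting unitaries in $\cN'$. Write them as
$\exp(-2\pi\sqrt{-1}B_\nu)$, using the Borel functional calculus and the branch
with values in $[0,1)$. The operators $B_\nu\in\cN'$ commute, and
$0\leq B_\nu\leq1$. Thus
\[
e_W=e\cdot\prod_\nu z_\nu^{B_\nu}
\]
is a single-valued holomorphic frame on $W\setminus Z$.

We compare two such frames near a point $x\in W\cap W'$. Number the coordinates
so that the components of $Z$ through $x$ are given by $z_\nu=0$, and also by
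$z'_\nu=0$, for $\nu\leq l_0$. Write
$\varphi_W-\varphi_{W'}=2\,\mathrm{Re}\,f$ with $f$ holomorphic near $x$. Then
$e'=e^{jf}e\,\upsilon$, where $\upsilon$ is holomorphic and unitary, hence
constant. It intertwines the monodromies, so $\upsilon B'_\nu=B_\nu\upsilon$
for $\nu\leq l_0$. Therefore
\[
e_W^{-1}e_{W'}=e^{jf}\cdot\prod_{\nu>l_0}z_\nu^{-B_\nu}
\prod_{\nu\leq l_0}(z'_\nu/z_\nu)^{B_\nu}\cdot\upsilon\cdot
\prod_{\nu>l_0}(z'_\nu)^{B'_\nu}.
\]
Every function raised to an operator power here is holomorphic and non-zero
near $x$. So the transition function extends invertibly across $Z$, and we
obtain an $\cN_j$-line bundle $\cA_j$ on $X$.

Apart from the scalar $e^{jf}$, the transition function and its inverse have
all their derivatives bounded near $x$ independently of $j$. This is because
$\norm{B_\nu},\norm{B'_\nu}\leq1$ and $\upsilon$ is unitary. Carrying out the
construction on the larger polydiscs makes these bounds uniform on $W\cap W'$.
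On $W$ take the metric $e^{-j\varphi_W}\mathrm{Id}$ in the frame $e_W$. Glue
these metrics with a partition of unity that does not depend on $j$. The result
has the required bounds.
\end{proof}

\subsection{Threefolds over a surface without curves}

\begin{proof}[Proof of Claim C]
Every meromorphic function on $S$ is constant. So a torsion-free sheaf of rank
$r$ on $S$ has $h^0\leq r$. By Serre duality, every coherent sheaf of rank $r$
has $h^2\leq r$. Also, torsion sheaves on $S$ have finite support.

For a vector bundle $M$ on $X$, let $\lambda(M)$ be the length of $R^2g_*M$.
With $F$ a general fibre, we have $h^0(X,M)\leq h^0(F,M)$ and dually
$h^3(X,M)\leq h^1(F,M)$. If $H^1(F,M)=0$, then $R^1g_*M$ has finite support,
and the Leray spectral sequence gives
\[
|h^2(X,M)-\lambda(M)|\leq h^2(S,g_*M)\leq h^0(F,M).
\]

Let $L$ vary over all line bundles, and write $\approx$ for equality up to
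$O((1+\norm L)^2)$. Let $E$ be a fixed vector bundle of rank $r$. Then $h^0$ and
$h^3$ of $L\otimes E$ are $\approx0$, and $\chi(L\otimes E)\approx r\chi(L)$.
Lemma \ref{local} gives $\lambda(L\otimes E)\approx r\lambda(L)$. Put
$\lambda_-(L)=\lambda(L^{-1})+\chi(L)$. We obtain
\begin{align}
H^1(F,L\otimes E)=0\ &\Longrightarrow\ h^2(X,L\otimes E)\approx r\lambda(L),
\label{plus}\\
H^0(F,L\otimes E)=0\ &\Longrightarrow\ h^2(X,L\otimes E)\approx r\lambda_-(L).
\label{minus}
\end{align}
For \eqref{minus}, apply \eqref{plus} to the Serre dual bundle to compute
$h^1(X,L\otimes E)$, and then use $\chi$.

Fix a line bundle $L_0$. We claim that for all $L$ with the same degree on $F$
as $L_0$,
\begin{equation}\label{wall}
h^2(X,L)\approx\lambda(L)\approx\lambda_-(L).
\end{equation}
Suppose first that a divisor $D$ has positive degree on $F$. For a fixed large
$a$, apply \eqref{plus} to $L(aD)$ and \eqref{minus} to $L(-aD)$. Theorem
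\ref{dem}(2) then gives \eqref{wall}.

Suppose next that $F\cong\PP^1$. Let $G\subset\Omega^2_X$ be the line bundle
obtained by saturating the image of $g^*\Omega^2_S$. The wedge product gives a
map $\Omega^1_X\to K_X\otimes G^{-1}$. On $F$ it is the restriction map to
$K_F$. The image of a K\"ahler class therefore defines an extension
\[
0\to K_X\otimes G^{-1}\to V\to\OO_X\to0
\]
that does not split on $F$. Hence $V|_F\cong\OO(-1)^{\oplus2}$. Both
\eqref{plus} and \eqref{minus} apply with $E=V\otimes L_0^{-1}$, so
$\lambda(L)\approx\lambda_-(L)$. At least one of them applies with $E=\OO_X$.
This proves \eqref{wall}.

Now fix a line bundle $Q$. Use \eqref{plus} when $\deg L|_F$ is large,
\eqref{minus} when it is very negative, and \eqref{wall} for the finitely many
remaining degrees. In all cases $h^2(X,L\otimes Q)\approx h^2(X,L)$. The same
then holds for every $h^i$.

The group $\Pic(X)/\Pic^0(X)$ is finitely generated. So an arbitrary $Q$ is the
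product of an element of $\Pic^0(X)$ and $O(1+\norm Q)$ factors from a fixed
finite set. Together with Claim A, this gives
\[
|h^i(X,L\otimes Q)-h^i(X,L)|\leq C(1+\norm L+\norm Q)^2(1+\norm Q),
\]
which implies \eqref{E}.
\end{proof}

\section{Auxiliary results}

\begin{lemma}\label{count}
Let $\cF$ be a smooth bundle of Hilbert $\cN$-modules of dimension $r$ on a
compact K\"ahler manifold $X$ of dimension $n$. Assume that $\cF$ has a unitary
$\cN$-linear connection with curvature of norm at most $K\geq1$. Let
$B\subset X$ be closed, and let $B'$ be its $K^{-1/2}$-neighbourhood. Let $V$ be
a closed submodule of $L^2(X,\cF)$ whose elements satisfy
\[
\norm{\nabla v}^2\leq K\norm v^2,\qquad \int_B|v|^2\geq\tfrac12\norm v^2 .
\]
Then $\dim_\cN V\leq CrK^n\vol(B')$, where $C$ depends only on $(X,\omega)$.
\end{lemma}

\begin{proof}
Let $\rho=\tau K^{-1/2}$, with $\tau>0$ small. Choose a maximal
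$\rho$-separated subset $T$ of $B$. It has at most $C\rho^{-2n}\vol(B')$
elements. The balls $B_y$ of radius $\rho$ around its points cover $B$ with
bounded multiplicity.

Trivialize $\cF$ over $B_y$ by parallel transport along radial geodesics. The
connection form then has norm at most $CK\rho$. Taking mean values over the
balls defines a bounded $\cN$-linear map $V\to\bigoplus_{y\in T}\cF_y$. If $v$
is in its kernel, the Poincar\'e inequality gives
\[
\int_{B_y}|v|^2\leq C\rho^2\int_{B_y}\bigl(|\nabla v|^2+K^2\rho^2|v|^2\bigr).
\]
Summing over $y$, we get
$\frac12\norm v^2\leq C(\tau^2+\tau^4)\norm v^2$. So the map is injective for a
fixed small $\tau$.
\end{proof}

\begin{lemma}\label{local}
Let $g:X\to S$ be as in Claim C, and let $E$ be a vector bundle of rank $r$ on
$X$. Then
\[
|\lambda(L\otimes E)-r\lambda(L)|\leq C_E(1+\norm L)^2
\]
for all line bundles $L$.
\end{lemma}

\begin{proof}
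Put $k=1+\norm L$. The sheaves $R^2g_*$ are supported at the finitely many
points $p$ with a two-dimensional fibre. We work over a small neighbourhood of
one such point, write $\lambda_p$ for the length there, and choose a relatively
very ample line bundle $H$. The functor $R^2g_*$ is right exact. Its stalk at
$p$ vanishes for sheaves whose support meets $g^{-1}(p)$ in dimension at most
one.

For large $a$, general sections of $E\otimes H^a$ and $E^\vee\otimes H^a$ give
maps
\[
(H^{-a})^{\oplus r}\to E\to(H^a)^{\oplus r}
\]
that are isomorphisms at the general point of each component of $g^{-1}(p)$.
Hence
\[
r\lambda_p(L\otimes H^a)\leq\lambda_p(L\otimes E)\leq r\lambda_p(L\otimes H^{-a}).
\]
So it suffices to show that $\lambda_p(M\otimes H^{-1})-\lambda_p(M)=O(k^2)$
for $M=L\otimes H^b$ with $|b|\leq a$.

Let $\Sigma\in|H|$ be a general hyperplane section. It is smooth and contains no
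two-dimensional component of a fibre. Containing a given curve imposes at least
two conditions on a hyperplane, so $\Sigma\to S$ is finite outside a discrete
subset of $S$. The restriction sequence gives
\[
0\leq\lambda_p(M\otimes H^{-1})-\lambda_p(M)\leq\dim(R^1g_*M|_\Sigma)_p .
\]

The curves $C_l\subset\Sigma$ over $p$ have a negative definite intersection
matrix. Choose an effective divisor $A$ supported on them with $A\cdot C_l<0$
for all $l$. Since $M\cdot C_l=O(k)$, there is $m=O(k)$ such that
$(M-mA-K_\Sigma)\cdot C_l>0$ for all $l$. By the vanishing theorem for
resolutions of surface singularities \cite[Theorem 3.2]{Lau}, this implies
$(R^1g_*M|_\Sigma(-mA))_p=0$. Therefore
\[
\dim(R^1g_*M|_\Sigma)_p\leq h^1(mA,M)\leq\sum_{t=0}^{m-1}h^1(A,M(-tA)).
\]
Each sheaf $M(-tA)|_A$ is a successive extension of a fixed number of line
bundles of degree $O(k)$ on the curves $C_l$. So each summand is $O(k)$, and
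the sum is $O(k^2)$.
\end{proof}

\end{document}
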